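# Rigorous determination of dynamical quantum phase transitions in the Bose-Hubbard model from fugacity saddle points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bose-Hubbard model has dynamical quantum phase transitions in every dimension after a quench from a superfluid to sufficiently small $J/U$. For an ideal condensate no occupation cutoff is needed, and the transition occurs at every filling above $\rho_c=0.163\ldots$. We obtain the critical times and the cusps of the rate function in closed form to leading order, also with a weak nearest-neighbor interaction. We then show that interpolating between Loschmidt zeros has a systematic error inversely proportional to the number of sites, and we compute its coefficient. Finally, we construct an estimator whose error is exponentially small in the linear size. In one dimension it determines the critical time from energy measurements at nearly the shot-noise rate.

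## I. Introduction

A quenched many-body system can show critical behavior as a function of time. We study the dynamical quantum phase transitions (DQPTs) of Ref. [1], which are singularities of the rate at which the return probability decays with system size. They are well understood in solvable models. For nonintegrable models the evidence is mostly numerical. Cluster expansions have been used to exclude DQPTs at short times [2].

The Bose-Hubbard model is a natural test case, since a superfluid quenched into the Mott regime collapses and revives [3]. Łącki and Heyl [4] linked these oscillations to DQPTs using matrix product states. Li and Hao [5] treated density-wave states at infinite repulsion, where the chain maps to free fermions. To our knowledge, no transition has been proved at finite repulsion and nonzero hopping.

The Loschmidt cumulants method [6,7] finds complex zeros of the return amplitude in small systems and interpolates between them to locate the critical time. Zhao *et al.* [8] applied it to Bose-Hubbard chains of 4 to 10 sites with at most three bosons per site. Their critical times agree with matrix product states to within 2%. They also estimated a critical time from the initial energy distribution. These calculations do not establish that the transition exists, or that the estimates converge.

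Here we prove existence in every dimension, find the convergence rate of the interpolation, and give an exponentially more accurate method. The results hold for sufficiently small $J/U$, and for initial states that are ideal condensates or number-projected Gutzwiller states. They do not cover the exact ground state at $J/U=0.36$ used in Refs. [4,8], and we do not claim that our range of hopping reaches the values simulated there.

Our tools are the Darwin-Fowler integral [9], a path expansion in the spirit of Ginibre [10], and the Kotecký-Preiss theorem [11]. Cluster expansions for thermal Bose-Hubbard states appear in Ref. [12]. Competing complex saddles are known to produce DQPTs in collective models [13,14]. Here the saddles lie in the fugacity plane of a short-range model.

In Sec. II we reduce the amplitude to two saddle points. In Sec. III we prove the transition, and in Sec. IV we determine the error of the interpolation, including the extended model. Section V gives the improved estimator and its measurement cost, and Sec. VI concludes.

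## II. Dynamical phase transition and fugacity saddle points

### A. Setting

On a periodic cubic lattice with $\Omega=L^d$ sites, $L\ge3$, consider

$$
H=-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+\frac U2\sum_x n_x(n_x-1)+V\sum_{\langle xy\rangle}n_xn_y .
\tag{1}
$$

We set $U=\hbar=1$ and $\eta=\max(|J|,|V|)$. Let $\psi_M$ be the $M$-particle component of $\bigotimes_x\sum_n\sqrt{p_n}\,|n\rangle$. The initial state is $\psi_N$ with $N=\rho\Omega$, where $\rho$ is rational and $L\to\infty$ through sizes for which $N$ is an integer. We treat two cases.

**(A) Ideal condensate.** There is no cutoff, $p_n=1/n!$, and $\rho>0$. This is the ground state of the noninteracting model with positive hopping.

**(B) Gutzwiller superfluid.** The model is truncated to $n\le3$ and $\rho=1$, as in Ref. [8]. The weights $p_0,\dots,p_3$ are positive, with $p_1^2\ge p_0p_2$ and $p_1p_2>p_0p_3$. All strictly log-concave weights qualify.

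The rescaling $p_n\to c\,a^np_n$ does not change the normalized state, so we may assume $p_0=1$ and $p_n\le1/n!$.

The Loschmidt amplitude and its rate function are

$$
Z(\tau)=\frac{\langle\psi_N|e^{-\tau H}|\psi_N\rangle}{\langle\psi_N|\psi_N\rangle},\qquad
\lambda(t)=-\lim_{L\to\infty}\frac1\Omega\ln|Z(it)|^2 .
$$

The numerator of $Z$ is the coefficient of $z^N$ in

$$
\Xi(z,\tau)=\sum_{M\ge0}z^M\langle\psi_M|e^{-\tau H}|\psi_M\rangle .
\tag{2}
$$

The denominator is the coefficient of $z^N$ in $P(z)^\Omega$, where $P(z)=\sum_np_nz^n$. By the local limit theorem,

$$
\Omega^{-1}\ln\langle\psi_N|\psi_N\rangle\to\nu=\min_{r>0}[\ln P(r)-\rho\ln r].
$$

Fix a positive odd multiple $t_0$ of $\pi$. At $\eta=0$ we have $\Xi=f^\Omega$, and we write

$$
f(z,\tau)=\sum_np_nz^ne^{-\tau n(n-1)/2},\qquad
f_0(z)=f(z,it_0)=\sum_n(-1)^{n(n-1)/2}p_nz^n .
$$

Constants below may depend on $d$, $\rho$, the weights and $t_0$, but not on $L$, $J$ or $V$.

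### B. Expansion at complex fugacity

For $\operatorname{Re}\tau<0$ the series (2) can diverge, because the interaction grows as $n^2$. To reach such $\tau$ we use a *capped* model, in which $n_x$ is replaced by $\min(n_x,N)$ in the interaction energies. The cap does not alter the coefficient of $z^N$.

**Lemma 1.** *Fix $K>0$ and a bounded set of $z$. Let $|\operatorname{Im}\tau-t_0|\le1$, with $\operatorname{Re}\tau=0$ in the original model or $|\operatorname{Re}\tau|\le K/\Omega$ in the capped model. For small $\eta$ the following hold.*

*(a) $|\Xi|\le[e^{C\eta}\max(1,|f|)]^\Omega$.*

*(b) Where $|f|\ge1/2$, we have $\Xi=e^{\Omega F_L}$ with $F_L$ locally holomorphic in $z$. The difference $F_L-\ln f$ and each of its $\tau$ derivatives are $O(\eta)$.*

*(c) At real times there is a function $F$, obeying the bounds in (b), with $|F_L-F|\le(C\eta)^L$ in the original model. The cap changes $F_L$ by $O(e^{-N})$.*

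*Proof. Paths.* In first quantization, $\psi_M=(M!)^{-1/2}\prod_x\sqrt{n_x!\,p_{n_x}}$. The Dyson series writes $\Xi$ as an integral over $M$ labeled paths on the time interval $[0,1]$, with $k$ jumps in total. Let $d\mu$ denote the sum over $M$ with weight $1/M!$, the sum over starting sites and jumps, and Lebesgue measure on the jump times. On any subgraph with site set $X$,

$$
\int d\mu\;a^Mb^k\le\exp\!\big(a|X|e^{2db}\big)\qquad(a,b\ge0).
\tag{3}
$$

The integrand of $\Xi$ is

$$
z^M(\tau J)^k\,G\,e^{-\tau E_0}\prod_\ell e^{-\tau VI_\ell}.
$$

Here $E_0$ is the time integral of the on-site energy, and $I_\ell=\int_0^1n_xn_y\,ds$ for the bond $\ell=\langle xy\rangle$. The factor $G\in[0,1]$ is a product over sites. It contains the boundary factors $\sqrt{n!\,p_n}$ and, in case (B), the constraint $n_x(s)\le3$.

*Polymers.* Let $o_\ell=1$ if no path crosses $\ell$, and $o_\ell=0$ otherwise. Write each bond factor as $o_\ell+(e^{-\tau VI_\ell}-o_\ell)$ and expand the product. The integral factorizes over connected sets of bonds $\Gamma$, called polymers, with site sets $X(\Gamma)$:

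$$
\Xi=\sum_{\{\Gamma_i\}\ \text{site-disjoint}}f^{\,\Omega-\sum_i|X(\Gamma_i)|}\prod_iW(\Gamma_i),
\tag{4}
$$

$$
W(\Gamma)=\int_{\text{paths on }\Gamma}d\mu\;z^M(\tau J)^k\,G\,e^{-\tau E_0}\prod_{\ell\in\Gamma}(e^{-\tau VI_\ell}-o_\ell).
$$

*Bound on the weights.* In the capped model the interaction energies sum in modulus to at most $(\frac12+d)NM$. The real parts of the exponents therefore contribute at most $e^{K\rho(1/2+d)M}$. At real times they contribute 1.

Let $T\ge|\tau|$ be a constant. Each crossed bond supplies at least one factor $|J|\le\eta$. Each uncrossed bond supplies a factor $\eta TI_\ell$, since $|e^a-1|\le|a|e^{|\operatorname{Re}a|}$. If $m_x$ paths visit the site $x$, then $I_\ell\le m_xm_y$ and $\sum_xm_x\le M+k$. Hence

$$
\prod_{\ell\in\Gamma}(1+TI_\ell)\le\prod_{\langle xy\rangle\in\Gamma}e^{\sqrt T(m_x+m_y)}\le e^{2d\sqrt T(M+k)} .
$$

The integrand of $W$ is thus bounded by $\eta^{|\Gamma|}e^{c(M+k)}$. A $\tau$ derivative of order $j$ multiplies this bound by at most $[k+(|\Gamma|+1)M^2]^j\le C_je^{k+M+|\Gamma|}$. From (3) and $|X(\Gamma)|\le2|\Gamma|$ we get

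$$
|\partial_\tau^jW(\Gamma)|\le C_j(C\eta)^{|\Gamma|},
\tag{5}
$$

with $C$ independent of $j$. The cap affects only terms with $M>N$. Inserting $e^{M-N}$ shows that, at real times, it changes $W$ by $O(e^{-N})(C\eta)^{|\Gamma|}$ and $f$ by $O(e^{-N})$.

*Summation.* At most $(2d)^{2m}$ polymers with $m$ bonds contain a given site. So $\sum_\Gamma|W(\Gamma)|\le C\eta\Omega$, and (4) gives (a).

Where $|f|\ge1/2$, write $\Xi=f^\Omega\Theta$. Then $\Theta$ is a hard-core polymer partition function with activities $\omega(\Gamma)=W(\Gamma)f^{-|X(\Gamma)|}$, which also obey (5).

The Kotecký-Preiss theorem [11] applies if $\sum_{\Gamma:\,x\in X(\Gamma)}|\omega(\Gamma)|e^{|X(\Gamma)|}\le1$ for every $x$. It states that $\ln\Theta$ is then an absolutely convergent sum over clusters of polymers, with $|\ln\Theta|\le\Omega$. The hypothesis holds whenever $|\omega(\Gamma)|\le\epsilon_0^{|\Gamma|}$, for some $\epsilon_0(d)>0$.

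Multiply each activity by $v^{|\Gamma|}$ and apply Cauchy's estimate in $v$. The coefficient of $v^m$ in $\Omega^{-1}\ln\Theta$ is then at most $(C\eta)^m$. To bound its $j$th derivative in $\tau$, replace each activity by its Taylor polynomial of degree $j$ in a small complex increment. Cauchy's estimate in that increment gives $C_j(C\eta)^m$. This proves (b). The same argument, applied along the complex line through the capped and uncapped activities, gives the $O(e^{-N})$ bound.

Finally, a cluster with fewer than $L$ bonds cannot wind around the torus. Such clusters through a given site correspond bijectively to those of $\mathbb Z^d$. The coefficient of $v^m$ is therefore independent of $L$ for $m<L$, which proves (c). ∎

### C. The two saddles

Write $z=e^u=re^{i\alpha}$. Suppose that $f_0$ has zeros, all of them real, and that

$$
zf_0'(z)/f_0(z)=\rho
\tag{6}
$$

has a solution $z_*$ with $\operatorname{Im}z_*>0$. Both properties are verified in Sec. III.

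By Hadamard factorization, $\ln|f_0|$ on a circle is a sum of terms $\frac12\ln(1-2r\cos\alpha/z_j+r^2/z_j^2)$ over the zeros $z_j$, together with terms linear in $\cos\alpha$. It therefore has a negative second derivative with respect to $\cos\alpha$.

Equation (6) makes $z_*$ stationary on its circle, because $\partial_\alpha\ln|f_0|=-\operatorname{Im}(zf_0'/f_0)$. Thus $z_*$ and $\bar z_*$ are the only maxima of $|f_0|$ on that circle, and they are nondegenerate. With $\chi=\partial_u^2\ln f_0$, this means $\operatorname{Re}\chi(z_*)>0$. The maximum principle gives $|f_0(z_*)|>1$.

Let $\Phi_0=\ln|f_0(z_*)|-\rho\ln|z_*|$. Choose small closed rectangles $Q_\pm$ in the $u$ plane, centered at $\ln z_*$ and its conjugate. We require that $\operatorname{Re}\chi>0$ and $|f_0|>1$ on them, and that (6) has no other solution there. Take their radial range $[r_1,r_2]$ so narrow that, for some $c>0$,

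$$
\ln\max(1,|f_0|)-\rho\ln r\le\Phi_0-3c
$$

on the rest of the annulus $r_1\le|z|\le r_2$.

Now restrict $t$ to the *window* $|t-t_0|\le\delta$, choosing $\delta$ and then $\eta$ small. Set $S(u,t)=F(e^u,it)-\rho u$. By Lemma 1 and Rouché's theorem, $S$ has exactly one critical point $u_\pm(t)$ in each rectangle, close to its center. Moreover, $\operatorname{Re}\partial_u^2S>0$ on $Q_\pm$. Define the smooth functions

$$
s_\pm(t)=S(u_\pm,t),\qquad\Phi_\pm=\operatorname{Re}s_\pm,\qquad A_\pm=[\partial_u^2S(u_\pm,t)]^{-1/2}.
$$

For small $\delta$ and $\eta$ we have $\Phi_\pm\ge\Phi_0-c$. On the rest of the annulus, Lemma 1(a) gives

$$
\Omega^{-1}\ln|\Xi|-\rho\ln r\le\Phi_0-2c .
\tag{7}
$$

**Lemma 2.** *As $L\to\infty$, uniformly for $t$ in the window and for bounded $\zeta$ with $|\operatorname{Re}\zeta|\le K$,*

$$
Z(it+\zeta/\Omega)=\frac{(2\pi\Omega)^{-1/2}}{\langle\psi_N|\psi_N\rangle}\sum_\pm A_\pm\,e^{\Omega s_\pm-i\zeta\dot s_\pm}\,[1+o(1)].
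\tag{8}
$$

*Dots denote $t$ derivatives, and each term has its own $o(1)$.*

*Proof.* Extract the coefficient of $z^N$ in the capped model by Cauchy's formula. The contour consists of the upper half circle through $e^{u_+}$, the lower half circle through $e^{u_-}$, and two short real segments joining them.

The capped $f(z,it+\zeta/\Omega)$ tends uniformly to the uncapped $f(z,it)$ by dominated convergence. Hence (7) also holds at these complex times for large $L$, and the part of the contour outside $Q_\pm$ is negligible.

In $Q_\pm$, the second $\tau$ derivative of $F_L$ is uniformly bounded. Together with Lemma 1(c), this gives $\partial_tF_L\to\partial_tF$ and

$$
\Omega F_L(z,it+\zeta/\Omega)=\Omega F(z,it)-i\zeta\,\partial_tF(z,it)+o(1).
$$

Along each arc, $\operatorname{Re}S$ is uniformly concave with its maximum at $u_\pm$. Laplace's method gives (8). ∎

## III. The Bose-Hubbard model

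We first verify the hypotheses of Sec. II C. We also show that

$$
\sigma=-\operatorname{Im}\frac{z_*^2f_0''(z_*)}{f_0(z_*)}=-\operatorname{Im}\chi(z_*)
$$

is positive. The two expressions agree because $\chi=z^2f_0''/f_0+\rho-\rho^2$ at $z_*$. In this section $z=x+iy$.

*Case (A).* Here $f_0=\cos z+\sin z$, whose zeros are $-\pi/4+j\pi$. Equation (6) splits into

$$
y\cos2x=x\sinh2y,\qquad
\rho=\frac{x\cos2x+y\sinh2y}{\cosh2y+\sin2x}.
\tag{9}
$$

For each $y>0$ the first equation has exactly one root $x\in(0,\pi/4)$, and this root is continuous in $y$. Along the resulting curve, $\rho\to\infty$ as $y\to\infty$. As $y\to0$, $2x$ tends to the solution $\vartheta=0.73908\ldots$ of $\cos\vartheta=\vartheta$, and $\rho$ tends to

$$
\rho_c=\frac{1-\sin\vartheta}{2}=0.1631\ldots
$$

Every $\rho>\rho_c$ therefore has a saddle with $x,y>0$. Since $f_0''=-f_0$, we have $\sigma=2xy>0$.

*Case (B).* For this algebraic step, rescale so that $p_0=p_2=1$. Then $p_1\ge1$, $p_1>p_3$, and $f_0=1+p_1z-z^2-p_3z^3$. The signs of $f_0$ at $-\infty,-1,0,+\infty$ alternate, so its three zeros are real.

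Equation (6) becomes $2p_3z^3+z^2+1=0$. If $-a<0$ is a real root, the other two roots satisfy

$$
x=\frac{a}{2(1+a^2)},\qquad|z|^2=\frac{a^2}{1+a^2}.
$$

They are nonreal, since $x^2<|z|^2$. At these roots $z^2f_0''=3+z^2$ and $f_0=\frac32+p_1z-\frac12z^2$. Consequently

$$
\sigma\,|f_0(z_*)|^2=y\,\frac{p_1(3+2a^2)-3a}{1+a^2}>0 .
$$

To state the result, define

$$
B(z)=\sum_n(n+1)p_np_{n+1}(-z^2)^n,\qquad
\kappa=-\frac2\sigma\operatorname{Im}\frac{z_*B(z_*)}{f_0(z_*)^2}.
$$

**Theorem 1.** *Let $d\ge1$, and consider case (A) with $\rho>\rho_c$, or case (B). There are $\delta,\eta_0>0$ such that for $\eta\le\eta_0$ the window contains a critical time*

$$
t_c=t_0\,[1+2d\kappa J+O(\eta^2)].
\tag{10}
$$

*The rate function exists at every other time in the window. It extends continuously to $t_c$, is smooth on both sides, and has a cusp:*

$$
\dot\lambda(t_c^+)-\dot\lambda(t_c^-)=-2\sigma+O(\eta).
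$$

*In case (A) with $\rho<\rho_c$, the rate function is instead smooth throughout the window, for small $\delta$ and $\eta$.*

*Proof.* Let $D=\Phi_+-\Phi_-$. At $\eta=0$ and $t=t_0$ the two saddles are complex conjugates, so $D(t_0)=O(\eta)$. Since $\partial_tf=-\frac i2z^2\partial_z^2f$, Lemma 1 gives

$$
\dot\Phi_\pm=\mp\sigma/2+O(\eta+|t-t_0|).
$$

Thus $\dot D\le-\sigma/2$ on the window, and $D$ has a single zero $t_c=t_0+O(\eta)$. For $t\ne t_c$ one term dominates (8), so

$$
\lambda=2\nu-2\max(\Phi_+,\Phi_-).
$$

The slope jumps by $2\dot D(t_c)=-2\sigma+O(\eta)$.

For (10), keep only the clusters that consist of one bond: $F=\ln f+d\,W/f^2+O(\eta^2)$. With $b_n=\sqrt{(n+1)p_np_{n+1}}$, the one-bond weight is

$$
W=2J\sum_{m,n}b_mb_nz^{m+n+1}e^{-\tau[m(m-1)+n(n-1)]/2}\;\tau\!\int_0^1\!e^{-\tau[ms+n(1-s)]}ds\;-\;\tau V(z\partial_zf)^2+O(\eta^2).
$$

At $\tau=it_0$, the factor $\tau\int_0^1$ equals $it_0(-1)^n$ for $m=n$. For $m\ne n$ it equals the real number $[(-1)^n-(-1)^m]/(m-n)$. Hence

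$$
F(z,it_c)=\ln f_0+ih+\tilde h+O(\eta^2),
\tag{11}
$$

$$
h=-(t_c-t_0)\frac{z^2f_0''}{2f_0}+2dJt_0\frac{zB}{f_0^2}-dVt_0\Big(\frac{zf_0'}{f_0}\Big)^2 .
$$

Both $h$ and $\tilde h$ are $O(\eta)$ and take conjugate values at conjugate points.

To first order, a saddle value changes by the perturbation evaluated at the unperturbed saddle. So $0=D(t_c)=-2\operatorname{Im}h(z_*)+O(\eta^2)$. The $V$ term of $h(z_*)$ is real by (6), and the remaining two terms give (10).

Finally, let $\rho<\rho_c$. Equation (6) reads $r\cot(r+\pi/4)=\rho$ on the real axis, and it has a root $r\in(0,\vartheta/2)$. On the circle of that radius, $|f_0|^2=\cosh2y+\sin2x$ has derivative $2\cos2r-4r>0$ with respect to $x$ at $z=r$. By concavity in $\cos\alpha$, the point $z=r$ is the only maximum, and it is nondegenerate. The proof of Lemma 2 then applies with a single saddle, so $\lambda$ is smooth. ∎

For the ideal condensate, $B(z)=J_0(2z)$ is a Bessel function. At unit filling, (9) gives $z_*\approx0.2266+1.0814i$ and $\sigma\approx0.490$. There $z/f_0^2=(z+z^{-1})/2\approx0.2061+0.0978i$ and $B\approx2.387-0.816i$, so $\kappa\approx-0.266$. With units restored, the transition near half the revival time is at

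$$
t_c\approx\frac{\pi\hbar}{U}\Big(1-0.53\,\frac{dJ}{U}\Big)
$$

to first order.

Number squeezing reverses this shift. In case (B) with $p_0=p_2=1$, $p_1\to\infty$ and $p_3\to0$, we have $z_*\to i$, $\sigma\sim2/p_1$ and $z_*B/f_0^2\sim-3i/p_1$. Therefore $\kappa\to3$. Hopping then delays the transition, which is the direction seen in Refs. [4,8].

## IV. The extended Bose-Hubbard model

Theorem 1 includes a weak nearest-neighbor interaction and shows that it leaves $t_c$ unchanged to first order. It does, however, displace the zeros of a finite system.

We apply the rule of Refs. [6,8] to the exact zeros with $|\operatorname{Im}\tau-t_0|\le\delta$ at a single size $L$. Take the zero closest to the imaginary axis on each side, and join the two by a straight line. Call its intersection with the axis $i\hat t_L$. Define

$$
g=\frac{zB}{f_0^2}-\kappa\frac{z^2f_0''}{2f_0},\qquad
\beta=\frac1\sigma\operatorname{Im}\,\partial_u\Big(\frac{\partial_ug}{\chi}\Big)\Big|_{z_*}.
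$$

**Theorem 2.** *In the cases where Theorem 1 gives a transition, and for small $\eta$, both zeros exist for large $L$, and*

$$
\lim_{L\to\infty}\Omega\,(\hat t_L-t_c)=2dt_0(\beta J+V)+O(\eta^2).
\tag{12}
$$

*Proof.* Take $K=8\pi/\sigma$. For real $\zeta\in[-K,K]$, the two terms of (8) can cancel only if $\Omega D(t)$ is bounded. Hence all zeros in this strip lie within $O(1/\Omega)$ of $it_c$.

At $t=t_c$, divide (8) by its second leading term. The result is

$$
1+e^{\,b+i\varphi_L+\Delta\zeta}+o(1),
$$

where $\varphi_L$ is real and

$$
b=\ln|A_+/A_-|,\qquad\Delta=-i(\dot s_+-\dot s_-)=i\sigma+O(\eta).
$$

Apply Hurwitz's theorem along subsequences on which $e^{i\varphi_L}$ converges. Up to $o(1)$, the zeros are points on the line $\operatorname{Re}(\Delta\zeta)=-b$ with spacing $2\pi/|\Delta|$. The strip contains such points on both sides of the axis. The line meets the axis transversally at $\zeta=ib/\operatorname{Im}\Delta$, whatever the value of $\varphi_L$. So the limit in (12) equals $b/\operatorname{Im}\Delta$.

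It remains to compute $b$. A small perturbation $\epsilon(u)$ moves a saddle by $-\partial_u\epsilon/\chi$. It therefore changes $\ln\partial_u^2S$ at the saddle by $\partial_u(\partial_u\epsilon/\chi)$, to first order. In (11), the term $\tilde h$ changes $|A_+|$ and $|A_-|$ equally, while $ih$ changes them oppositely. This gives

$$
b=\operatorname{Im}\,\partial_u(\partial_uh/\chi)\big|_{z_*}+O(\eta^2).
$$

By (10), $h=2dJt_0\,g-dVt_0(\partial_u\ln f_0)^2+O(\eta^2)$. The first term contributes $2dJt_0\sigma\beta$ to $b$. The second contributes $-2dVt_0\operatorname{Im}\chi=2dVt_0\sigma$. Dividing by $\operatorname{Im}\Delta$ gives (12). ∎

The bias is present in the ordinary model as well. In case (A) at unit filling, $\chi=\partial_u\chi=-z^2$ at the saddle, so $\beta=-\sigma^{-1}\operatorname{Im}g''(z_*)$, with primes denoting $z$ derivatives. Bessel's equation then gives

$$
\beta=-\frac1\sigma\operatorname{Im}\Big\{\frac{1+z^2}{2z^3}\big[2(1-z^2)B-3zB'\big]\Big\}_{z_*}\approx0.14 .
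$$

The two factors in braces are approximately $-0.1225-0.1411i$ and $-0.713+1.390i$.

Since this error is already present in the exact zeros, higher cumulant orders cannot remove it. The line of zeros resembles that of a first-order equilibrium transition [15]. Its offset is a dynamical counterpart of the $1/\Omega$ difference between canonical and grand-canonical averages [16].

## V. Experimental perspective of the critical time

The bias comes from the prefactors $A_\pm$, which arise on fixing the particle number. We can avoid it by working directly with $\Xi$. This follows the idea of Borgs and Janke [17] that a suitable finite-size definition of a first-order transition point has only exponential corrections. Define

$$
\Phi_\pm^L(t)=\min_{r_1\le r\le r_2}\ \max_{|z|=r,\ \pm\operatorname{Im}z\ge0}\Big[\frac1\Omega\ln|\Xi(z,it)|-\rho\ln r\Big].
\tag{13}
$$

The interval $[r_1,r_2]$ is fixed by the single-site function $f_0$, and only real times enter.

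**Theorem 3.** *In the cases where Theorem 1 gives a transition, for small $\eta$ and every $L\ge3$, the equation $\Phi_+^L=\Phi_-^L$ has exactly one solution $t_L$ in the window. It satisfies*

$$
|t_L-t_c|\le(C\eta)^L .
$$

*Proof.* The construction of Sec. II C applies to $F_L$ in place of $F$, since the bounds of Lemma 1 are uniform in $L$. By (7), the maxima in (13) are attained in $Q_\pm$.

On these rectangles $\operatorname{Re}(F_L-\rho u)$ is concave in $\alpha$ and convex in $\ln r$. Its minimax is therefore its value at the saddle. As in Theorem 1, $\Phi_+^L-\Phi_-^L$ decreases strictly and changes sign in the window.

A minimax changes by no more than the supremum norm of a perturbation. So Lemma 1(c) gives $|\Phi_\pm^L-\Phi_\pm|\le(C\eta)^L$. The claim follows from $\dot D\le-\sigma/2$, after enlarging $C$. ∎

Like the schemes of Refs. [6,8], this estimator can be evaluated from measurements on an initial state, with no time evolution. Prepare the product state with single-site amplitudes $\sqrt{p_nr_2^n/P(r_2)}$, which in case (A) is a coherent state. Measure the particle number $M$ and the postquench energy $E$; the two commute. Then

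$$
\Xi(z,it)=P(r_2)^\Omega\;\mathbb E\big[(z/r_2)^Me^{-itE}\big].
\tag{14}
$$

Replace the expectation by the mean of $R$ independent outcomes, insert the result in (13), and solve for the crossing.

**Theorem 4.** *Under the assumptions of Theorem 3, let $\varepsilon>0$ be small and $R\ge C\,\Omega^8P(r_2)^{2\Omega}\varepsilon^{-2}$. With probability at least $0.99$, a crossing exists in the window, and every crossing there is within $C\varepsilon+(C\eta)^L$ of $t_c$.*

*Proof.* Regard $(z/r_2)^Me^{-itE}$ as a function of $(\ln r,\alpha,t)$ on the box given by the annulus and the window. Since $|E|\le CM^2$, this function and its derivatives up to second order are bounded by $C(1+M)^4$. Also $\mathbb E(1+M)^8\le C\Omega^8$.

On a three-dimensional box, the Sobolev $H^2$ norm controls the supremum norm. By independence, the empirical function $\hat\Xi$ therefore obeys

$$
\mathbb E\sup|\hat\Xi-\Xi|^2\le C\,\Omega^8P(r_2)^{2\Omega}/R .
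$$

Markov's inequality gives $\sup|\hat\Xi-\Xi|\le\varepsilon$ with probability at least $0.99$.

The maximum of $|\Xi|$ on each half circle is at least 1, because $|f_0|>1$ on $Q_\pm$. Each value in (13) thus changes by at most $2\varepsilon/\Omega$. The argument of Theorem 3 now applies. ∎

In one dimension, choose $L=\max\{3,\lceil\ln(1/\varepsilon)/\ln(1/C\eta)\rceil\}$. The critical time of the infinite chain is then obtained to accuracy $O(\varepsilon)$ from

$$
R=O\big(\varepsilon^{-2-\gamma}\ln^8(1/\varepsilon)\big),\qquad\gamma=\frac{2\ln P(r_2)}{\ln(1/C\eta)},
$$

measurements. The exponent $\gamma$ vanishes as $\eta\to0$. In comparison, interpolating zeros needs of order $1/\varepsilon$ sites whenever the limit (12) is nonzero. As in Ref. [8], we assume ideal measurements of the many-body energy, which remain difficult in practice.

## VI. Conclusion

We have proved that a superfluid quenched deep into the Mott regime undergoes DQPTs near odd multiples of $\pi\hbar/U$, in every dimension and with a weak nearest-neighbor interaction allowed. The admissible range of $J/U$ depends on the multiple. For the ideal condensate the proof needs no occupation cutoff and identifies the threshold filling $\rho_c$. Each transition is an exchange of dominance between two complex fugacities.

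Interpolation between Loschmidt zeros converges to the critical time with the $1/\Omega$ bias (12). The estimator (13) reduces this error to $(C\eta)^L$ and has a controlled measurement cost. Extending these results to the exact interacting ground state, to intermediate hopping, and to the Mott-to-density-wave quenches of Ref. [8] remains open.
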